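\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ct}{{\mathcal C}_{\tau}}
\newcommand{\Pg}{{\mathcal P}_g}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bc}{{\bf c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[One circle packings]{One Circle Packings on Surfaces with Projective Structures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a one vertex triangulation of a closed oriented surface of genus $g\ge 2$. Kojima, Mizushima and Tan proved that the pairs consisting of a projective structure and a circle packing with nerve $\tau$ form a cell of dimension $6g-6$, and that forgetting the packing embeds this cell in the space of projective structures. We give a short proof. Both statements are derived from one lemma on real $2\times 2$ matrices, which is proved by counting the zeros of a periodic function.
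\end{abstract}

\maketitle

\section{Introduction}

By the Andreev-Thurston theorem \cite{Thu}, a circle packing on a closed hyperbolic surface is determined, together with the surface, by its nerve. Round disks also make sense on a surface with a complex projective structure, and in this setting a packing can be deformed without changing its nerve. Kojima, Mizushima and Tan \cite{KMT1} asked what the deformation space looks like, and whether the projective structure determines the packing.

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, and let $\Pg$ be the space of projective structures on $\Sigma_g$ up to isotopy. For a triangulation $\tau$, the pairs $(\mu,P)$ of a projective structure and a packing with nerve $\tau$ are described by one real cross ratio for each edge. These cross ratios form the \emph{cross ratio parameter space} $\Ct$, and $(\mu,P)\mapsto\mu$ defines the \emph{forgetting map} $f:\Ct\to\Pg$. We give a new proof of the main result of \cite{KMT1}, which answers both questions for packings by one circle.

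\begin{maintheorem}[Lemmas \ref{Lem:Cell}, \ref{Lem:Rigid} and \ref{Lem:Proper}]
Let $g\ge 2$ and let $\tau$ be a one vertex triangulation of $\Sigma_g$. Then
\begin{itemize}
\item[$(i)$] $\Ct$ is homeomorphic to $\R^{6g-6}$, and
\item[$(ii)$] $f:\Ct\to\Pg$ is a homeomorphism onto a closed subset.
\end{itemize}
\end{maintheorem}

\noindent{\bf Remarks:}
1. We take from \cite{KMT1} the cross ratios, the matrices $A(x)$ and $R$ below, and the plan of eliminating the variables of a ``non-separating'' triple of edges so as to project $\Ct$ onto a convex set. There the plan is carried out by a Jacobian computation, an inductive proof of convexity, a matrix identity, and a study of the intersection of three quartic surfaces. Rigidity then requires that study again, together with a geometric proof that two holonomy elements do not commute. None of these steps is needed here.

\smallskip
2. Properness was proved for one vertex in \cite{KMT2} and for general $\tau$ by Schlenker and Yarmola \cite{SY}. Bonsante and Wolf \cite{BW} proved for general $\tau$ that $\Ct$ is a manifold and $f$ is an immersion, and Schlenker \cite{Sch} extended this to Delaunay circle patterns. These theorems give neither the topology of $\Ct$ nor the global injectivity of $f$, and we do not use them.

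\smallskip
3. The recurrence \eqref{Eq:Hill} is the discrete Hill equation familiar from Coxeter's friezes, see \cite{MG}. Our count of zeros is in the tradition of Sturm. Its closest relatives are Tabachnikov's four vertex theorem for friezes \cite{Tab}, which is essentially the injectivity statement in Proposition \ref{Prop:Free}, and the Cauchy type count of signs used for infinitesimal rigidity in \cite{BW}. The description of tangent disks by Hermitian forms is classical and is used in \cite{BW}. For circle packings described by vectors in $\C^2$, see also \cite{MZ}.

\medskip

The proof runs as follows. A point of $\Ct$ gives a polygonal path in $\R^2$ which makes half a turn about the origin. For two points of $\Ct$, the three edges of a suitable triangle give three linear equations on a real $2\times2$ matrix $M$. Each equation forces a zero of a certain periodic function, but this function has at most two zeros if $M\ne0$ and $\det M\le 0$. It follows that the solutions form a line (Lemma \ref{Lem:Key}). This has two consequences. First, the three equations are independent, so the remaining $6g-6$ cross ratios are coordinates on $\Ct$. Second, a matrix conjugating the two holonomies solves the same equations, so it is real, and the two packings coincide.

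Section 2 constructs $\Ct$ and $f$. Section 3 proves the key lemma and $(i)$, and Section 4 proves $(ii)$.

\section{The Cross Ratio Parameter}

\subsection{Preliminaries}

An \emph{interstice} is a projective copy of one of the two curvilinear triangles left by three mutually tangent disks in $\hat\C$. A \emph{circle packing} is a decomposition of a projective surface into round disks and interstices. Its \emph{nerve} has a vertex for each disk and an edge for each point of tangency.

The space $\Pg$ has its usual topology, in which structures converge when suitably chosen developing maps converge locally uniformly. The corresponding holonomy representations then converge. We quote one standard fact, which is used only in Lemma \ref{Lem:Proper}: \emph{the holonomy group of a projective structure on $\Sigma_g$, $g\ge2$, fixes no point of $\hat\C$} (see \cite[Theorem 1.1.1]{GKM}).

From now on $\tau$ has one vertex. Its edge set $E$ has $6g-3$ elements, so $n=12g-6$ ends of edges meet at the vertex. Label them clockwise by the integers modulo $n$. For $i\in\Z$, let $i^*$ be the label of the other end of the same edge, chosen so that $i<i^*<i+n$. Thus $i^{**}=i+n$. Call the sector between the ends $k$ and $k+1$ the \emph{corner} $k$. The corners $i-1$ and $i^*$ lie in the same triangle, and the map
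\begin{equation}\label{Eq:Corner}
k\longmapsto (k+1)^* \pmod n
\end{equation}
permutes the three corners of each triangle cyclically.

For $u,w\in\C^2$ put $[u,w]=u_2w_1-u_1w_2$. Then $[Mu,Mw]=\det M\,[u,w]$ for every $2\times2$ matrix $M$.

\subsection{The parameter space}

Given $\bc\in\R^E$, let $x_k$ be its value on the edge with end $k$. Define $W_k\in SL_2(\R)$ for all $k\in\Z$ by
\[
W_0=I,\qquad W_k=W_{k-1}A(x_k),\qquad
A(x)=\begin{pmatrix}0&1\\-1&x\end{pmatrix}.
\]
Let $v_0=(-1,0)$ and $v_1=(0,1)$, regarded as columns, and let $v_k=W_kv_0$. Then $W_kv_1=v_{k+1}$, and
\begin{equation}\label{Eq:Hill}
v_{k-1}+v_{k+1}=x_kv_k,\qquad [v_k,v_{k+1}]=1 .
\end{equation}
Joining consecutive $v_k$ by segments gives a path $v(t)$, $t\in\R$, which turns strictly clockwise about the origin.

\begin{definition}\label{Def:C}
$\Ct$ is the set of $\bc\in\R^E$ such that
\begin{enumerate}
\item[$(1)$] $W_n=-I$, or equivalently $v(t+n)=-v(t)$ for all $t$, and
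\item[$(2)$] $v(t)$ turns through the angle $\pi$ as $t$ runs from $0$ to $n$.
\end{enumerate}
\end{definition}

Let $p_k\in\R\cup\{\infty\}$ be the ratio of the first coordinate of $v_k$ to the second. Given (1), condition (2) says that
\[
-\infty=p_0<p_1<\dots<p_{n-1}<p_n=+\infty,
\]
which is the admissibility condition of \cite{KMT1}. Neither condition depends on the end at which the labels start. On $\Ct$ we have
\begin{equation}\label{Eq:Positive}
[v_i,v_j]>0\quad(i<j<i+n),\qquad\text{and so}\qquad x_k=[v_{k-1},v_{k+1}]>0 .
\end{equation}
Thus Definition \ref{Def:C} agrees with that of \cite{KMT1}.

\begin{proposition}\label{Prop:Clopen}
$\Ct$ is non-empty, and it is open and closed in the algebraic set $\{W_n=-I\}\subset\R^E$.
\end{proposition}

\begin{proof}
On this algebraic set, the angle in (2) is continuous and is an odd multiple of $\pi$, so it is locally constant. The constant function $\bc=2\cos\theta$ with $\theta=\pi/n$ lies in $\Ct$, since it gives $v_k=(\sin (k-1)\theta,\ \sin k\theta)/\sin\theta$.
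\end{proof}

\subsection{Packings and holonomy}

Consider the mutually tangent disks
\[
D=\{\Im z\le0\},\quad D_0=\{\Im z\ge1\},\quad D_1=\{|z-\sqrt{-1}/2|\le 1/2\}
\]
in $\hat\C$, and let $\cI$ be their interstice in $\{\Re z\le0\}$. The matrix $A(x)$ preserves $D$ and sends $D_0$ to $D_1$. The matrix
\[
R=\begin{pmatrix}0&\sqrt{-1}\\ \sqrt{-1}&1\end{pmatrix}
\]
has order three in $PSL_2(\C)$, preserves $\cI$, and acts by $D\mapsto D_1\mapsto D_0\mapsto D$. For $\bc\in\Ct$ put
\[
D_k=W_kD_0,\qquad \cI_k=W_k\cI,\qquad \rho_i=W_{i-1}RW_{i^*}^{-1}\in SL_2(\C).
\]
Then $\cI_k$ is an interstice of $D,D_k,D_{k+1}$, and it meets $\partial D$ in the arc from $p_k$ to $p_{k+1}$. The map $\rho_i$ sends $D$ to $D_i$ and $\cI_{i^*}$ to $\cI_{i-1}$. Since $RA(x)^{-1}$ has trace zero, we have
\[
\rho_i\rho_{i^*}=-W_{i-1}\bigl(RA(x_i)^{-1}\bigr)^2W_{i-1}^{-1}=I,
\]
so $\rho_i$ also sends $\cI_{i^*-1}$ to $\cI_i$.

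Let $\gamma_i\in\pi_1(\Sigma_g)$ be the edge loop leaving the vertex along the end $i$. These loops generate $\pi_1(\Sigma_g)$.

\begin{proposition}\label{Prop:Packing}
The points of $\Ct$ correspond bijectively to the pairs $(\mu,P)$ with nerve $\tau$, up to isotopy. The forgetting map $f$ is continuous, and the holonomy of $f(\bc)$ sends $\gamma_i$ to $\rho_i$.
\end{proposition}

\begin{proof}
Let $\bc\in\Ct$. By (1) and (2), the arcs $\cI_k\cap\partial D$, $k\in\Z/n$, tile $\partial D$. Attach disjoint copies of the $\cI_k$ to $D$ along these arcs, and identify $\cI_{i^*}$ with $\cI_{i-1}$ by $\rho_i$. As $R$ has order three, this leaves one interstice for each triangle, and the result is $\Sigma_g$ decomposed according to $\tau$. The inclusions into $\hat\C$ give projective charts away from the points of tangency. At the point of tangency for the edge with ends $i,i^*$, use the inclusion on the pieces at $p_i$ and the map $\rho_i$ on the pieces at $p_{i^*}$. This chart respects the identifications, and its image is the neighborhood of $p_i$ filled by $D,\cI_{i-1},D_i,\cI_i$. We obtain a packed projective surface with the stated holonomy. The pieces and the gluing maps vary continuously with $\bc$, hence so does the structure.

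Conversely, given $(\mu,P)$, develop a lift of the disk onto $D$ so that the interstice at the corner $0$ goes to $\cI$. The disks externally tangent to both $D$ and $D_1$ away from $0$ are the disks $A(x)D_1$, $x\in\R$. By induction, the neighbors of $D$ therefore develop to the disks $W_kD_0$ for a unique real sequence $(x_k)$. If $D$ and $D_k$ are normalized to bound a strip of width one, then $x_k$ is the signed distance between the centers of $D_{k-1}$ and $D_{k+1}$. This is the cross ratio of \cite{KMT1}. It is the same from both ends of the edge, as a half turn of the strip shows. The interstices go exactly once around $D$, which gives (1) and (2). The two constructions are inverse to each other, because a projective map between interstices is determined by its effect on their vertices.
\end{proof}

We need three formulas for $\rho_i$. From $Rv_0=-\sqrt{-1}\,v_1$ and $Rv_1=v_1-\sqrt{-1}\,v_0$ we get
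\begin{equation}\label{Eq:Action}
\rho_iv_{i^*}=-\sqrt{-1}\,v_i,\qquad \rho_iv_{i^*+1}=v_i-\sqrt{-1}\,v_{i-1}.
\end{equation}
Since $\tr\rho_i=[\rho_iv_{i^*},v_{i^*+1}]+[v_{i^*},\rho_iv_{i^*+1}]$, it follows that
\begin{equation}\label{Eq:Trace}
\Re\tr\rho_i=-[v_i,v_{i^*}]<0 .
\end{equation}
Finally, the Hermitian form $H(\xi)=\Im(\xi_1\overline{\xi_2})$ on $\C^2$ is invariant under $SL_2(\R)$. Direct substitution gives $H(\xi)+H(R^{-1}\xi)=|\xi_1|^2=|[v_1,\xi]|^2$. Replacing $\xi$ by $W_{i-1}^{-1}\xi$, we obtain
\begin{equation}\label{Eq:Hermitian}
H(\xi)+H(\rho_i^{-1}\xi)=|[v_i,\xi]|^2 .
\end{equation}

\section{Topology of $\Ct$}

\subsection{Combinatorics}

\begin{proposition}\label{Prop:Blocks}
After a cyclic shift of the labels, $\{1,\dots,n\}$ is the disjoint union of three intervals of the form $\{i,i+1,\dots,i^*\}$.
\end{proposition}

\begin{proof}
Suppose that the bijection $i\mapsto i^*$ of $\Z$ is increasing. Then it is the translation by $n/2$, so \eqref{Eq:Corner} is the translation by $n/2+1$. As \eqref{Eq:Corner} has order three, $n$ divides $n/2+3$. This is impossible, since $n\ge18$.

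We may therefore shift the labels so that $1^*<0^*$. Put $a=1^*$ and $b=0^*-1$, so that $1<a\le b<n$. The map \eqref{Eq:Corner} sends $b$ to $0$ and $0$ to $a$. Hence $a\neq b$ and it sends $a$ to $b$, which gives $(a+1)^*=b$. Also $(b+1)^*=n$. The required intervals are $\{1,\dots,a\}$, $\{a+1,\dots,b\}$ and $\{b+1,\dots,n\}$.
\end{proof}

We call these intervals \emph{blocks}. For $r=1,2,3$, the endpoints $i_r$ and $i_r^*$ of the $r$th block are the two ends of an edge $e_r$. These three edges are a non-separating triple in the sense of \cite{KMT1}.

\subsection{Key lemma}

Primes will denote the objects attached to a second parameter $\bc'$.

\begin{lemma}[Key Lemma]\label{Lem:Key}
Let $\bc,\bc'\in\Ct$. The real $2\times2$ matrices $M$ satisfying
\begin{equation}\label{Eq:Key}
[v_i,Mv'_i]+[v_{i^*},Mv'_{i^*}]=0\qquad (i=i_1,i_2,i_3)
\end{equation}
form a line, spanned by a matrix of positive determinant. In particular the three equations are linearly independent.
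\end{lemma}

\begin{proof}
Let $\cM$ be the space of solutions, so $\dim\cM\ge1$. Take $M\ne0$ in $\cM$. The function $s(t)=[v(t),Mv'(t)]$ is continuous and $n$-periodic. By \eqref{Eq:Key}, it vanishes somewhere on each of the three disjoint intervals $i_r\le t\le i_r^*$. So it has at least three zeros in $\R/n\Z$.

If $\det M<0$, then in one period $v(t)$ turns strictly clockwise through $\pi$, while $Mv'(t)$ turns strictly anticlockwise through $\pi$. The angle between them is strictly monotone and changes by $2\pi$, so $s$ has exactly two zeros. If $\det M=0$, then $s(t)=\ell(v(t))\,\ell'(v'(t))$ for non-zero linear forms $\ell,\ell'$. Each factor vanishes once per period, so $s$ has at most two zeros. Hence $\det M>0$.

It remains to exclude $\dim\cM\geq2$. Put $i=i_1$ and $j=i_1^*$, so that $[v_i,v_j]$ and $[v'_i,v'_j]$ are positive. For $M\in\cM$, the first equation in \eqref{Eq:Key} says that
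\[
Mv'_i=\alpha v_i+\beta v_j,\qquad Mv'_j=\beta v_i+\delta v_j
\]
for some real $\alpha,\beta,\delta$. If $\dim\cM\ge2$, some non-zero $M\in\cM$ has $\alpha=0$. Then $\det M\,[v'_i,v'_j]=-\beta^2[v_i,v_j]\le0$, a contradiction.
\end{proof}

\subsection{Free cross ratios}

Let $\pr:\Ct\to\R^{6g-6}$ be the projection which omits the values on $e_1,e_2,e_3$.

\begin{proposition}\label{Prop:Free}
The map $\pr$ is injective and open.
\end{proposition}

\begin{proof}
Let $\bc\in\Ct$, and let $\bc'\in\R^E$ agree with $\bc$ away from $e_1,e_2,e_3$. The matrix $\Phi_k=W'_kW_k^{-1}$ sends $v_k,v_{k+1}$ to $v'_k,v'_{k+1}$. By \eqref{Eq:Hill}, the difference $\Phi_k-\Phi_{k-1}$ kills $v_k$ and sends $v_{k+1}$ to $(x'_k-x_k)v'_k$. So it is the map $u\mapsto(x'_k-x_k)[v_k,u]\,v'_k$. Summing over $1\le k\le n$ gives
\begin{equation}\label{Eq:Green}
-W'_n-I=\sum_{r=1}^3\bigl(\bc'(e_r)-\bc(e_r)\bigr)N_r,
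\end{equation}
where $N_ru=[v_i,u]\,v'_i+[v_{i^*},u]\,v'_{i^*}$ with $i=i_r$. The left side of \eqref{Eq:Key} is $\tr(MN_r)$. By the key lemma, $N_1,N_2,N_3$ are therefore linearly independent whenever $\bc'\in\Ct$.

If $\bc'\in\Ct$, the left side of \eqref{Eq:Green} vanishes, so $\bc'=\bc$. Thus $\pr$ is injective.

Differentiating \eqref{Eq:Green} at $\bc'=\bc$ shows that the partial derivatives of $W_n$ in the three omitted variables are $-N_1,-N_2,-N_3$, evaluated at $\bc'=\bc$. They are independent, and $SL_2(\R)$ has dimension three. By the implicit function theorem, $\{W_n=-I\}$ is near $\bc$ a smooth graph over a neighborhood of $\pr(\bc)$. Since $\Ct$ is open in this set, $\pr$ is open.
\end{proof}

\subsection{The image of the projection}

For a block $\{i,\dots,i^*\}$, consider the symmetric tridiagonal matrix with diagonal $x_{i+1},\dots,x_{i^*-1}$ and with $-1$ in the adjacent positions. The three matrices $J_1,J_2,J_3$ so obtained are affine functions of the $6g-6$ variables retained by $\pr$. Hence
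\[
\Omega=\{y\in\R^{6g-6}\mid J_1,J_2,J_3\text{ are positive definite}\}
\]
is open and convex.

\begin{lemma}\label{Lem:Cell}
$\pr$ is a homeomorphism of $\Ct$ onto $\Omega$. Hence $\Ct$ is homeomorphic to $\R^{6g-6}$.
\end{lemma}

\begin{proof}
For $\bc\in\Ct$ and $i=i_r$, the leading principal minors of $J_r$ are $[v_i,v_{i+2}],\dots,[v_i,v_{i^*}]$, since both sequences obey the recurrence in \eqref{Eq:Hill} with the same initial values. They are positive by \eqref{Eq:Positive}. So $\pr(\Ct)$ is a non-empty open subset of $\Omega$. In view of Proposition \ref{Prop:Free}, it suffices to show that it is closed in $\Omega$.

Let $\bc_m\in\Ct$ and $\pr(\bc_m)\to y\in\Omega$. After passing to a subsequence, each $\bc_m(e_r)$ has a limit in $[0,\infty]$. Call a block finite or infinite according to this limit. If all blocks are finite, then $\bc_m$ converges to a point of the closed set $\Ct$ lying over $y$, and we are done.

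Suppose that some block is infinite. For the parameter $\bc_m$, the real solutions of $u_{k-1}+u_{k+1}=x_ku_k$ are the sequences $u_k=\ell(v_k)$ with $\ell$ linear. They form a plane $L_m$ in the $n$-dimensional space of sequences satisfying $u_{k+n}=-u_k$. By compactness of the Grassmannian, we may assume that $L_m$ converges to a plane $L$.

Let $u\in L$. Then $u_k=0$ wherever $x_k\to\infty$, and $u$ satisfies the limiting recurrence at every other $k$. Thus $u$ vanishes at both endpoints of an infinite block. It then vanishes on the whole block, because the corresponding $J_r$ is non-singular at $y$. There are at most two finite blocks, so if there are any, they form a single interval modulo $n$. The recurrence holds on this interval, and $u$ vanishes just before it. So $u$ is determined by its first value there. This gives $\dim L\le1$, a contradiction.

Finally, a non-empty open convex subset of $\R^{6g-6}$ is homeomorphic to $\R^{6g-6}$.
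\end{proof}

\section{Rigidity}

\subsection{Injectivity}

\begin{lemma}\label{Lem:Rigid}
If $f(\bc)$ and $f(\bc')$ have conjugate holonomy representations, then $\bc=\bc'$. In particular $f$ is injective.
\end{lemma}

\begin{proof}
There is $G\in SL_2(\C)$ with $\rho_i=\pm G\rho'_iG^{-1}$ for all $i$. By \eqref{Eq:Trace}, all the signs are $+$. By \eqref{Eq:Action},
\[
[v_{i^*},Gv'_{i^*}]=[\rho_iv_{i^*},\,G\rho'_iv'_{i^*}]=-[v_i,Gv'_i].
\]
So the real and imaginary parts of $G$ both satisfy \eqref{Eq:Key}. By the key lemma, $G=\zeta M$ with $\zeta\in\C$, $M$ real and $\det M>0$. Since $\zeta^2\det M=1$, the matrix $G$ is real.

Hence $G$ preserves $H$, and \eqref{Eq:Hermitian} gives $|[v_i,G\xi]|=|[v'_i,\xi]|$ for all $\xi$. That is, $v_i=\pm Gv'_i$. Now \eqref{Eq:Positive} gives $x_k=x'_k$ for all $k$.
\end{proof}

\subsection{Properness}

\begin{lemma}\label{Lem:Proper}
If $f(\bc_m)$ converges in $\Pg$, then $\bc_m$ has a subsequence which converges in $\Ct$.
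\end{lemma}

\begin{proof}
Write $v_{i,m}$ and $\rho_{i,m}$ for the vectors and matrices of $\bc_m$. Choose $G_m\in SL_2(\C)$ so that $h_{i,m}=G_m\rho_{i,m}G_m^{-1}$ converges in $PSL_2(\C)$ to $h_i$, the holonomy of $\gamma_i$ in the limiting structure. Put $H_m=H\circ G_m^{-1}$ and $w_{i,m}=G_mv_{i,m}$. Then $\det H_m$ is constant, and \eqref{Eq:Hermitian} becomes
\begin{equation}\label{Eq:Limit}
H_m+H_m\circ h_{i,m}^{-1}=|[w_{i,m},\,\cdot\,]|^2 .
\end{equation}

Suppose that $H_m$ is unbounded. Then a subsequence of $H_m/\|H_m\|$ converges to a non-zero singular Hermitian form, that is, to $\pm|\ell|^2$ for a complex linear form $\ell\ne0$. The right side of \eqref{Eq:Limit} is singular, hence so is $|\ell|^2+|\ell\circ h_i^{-1}|^2$. Thus $\ell\circ h_i^{-1}$ is proportional to $\ell$. So every $h_i$ fixes the point of $\hat\C$ given by $\ker\ell$, contrary to the fact quoted in \S2.1.

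Therefore $H_m$ is bounded. By \eqref{Eq:Limit}, so are the vectors $w_{i,m}$, and hence so are the cross ratios $[w_{k-1,m},w_{k+1,m}]$ of $\bc_m$. Since $\Ct$ is closed in $\R^E$, the lemma follows.
\end{proof}

The map $f$ is continuous, injective and proper, so it is a homeomorphism onto a closed subset of $\Pg$. Together with Lemma \ref{Lem:Cell}, this proves the Main Theorem.

\subsection{Concluding remark}

The embedding is also smooth, for the structure on $\Pg$ given locally by holonomy. Indeed, $\Ct$ is a submanifold of $\R^E$ by the proof of Proposition \ref{Prop:Free}, and the $\rho_i$ are polynomials in $\bc$. Suppose that along a smooth path $\bc_t$ in $\Ct$ we have $e^{tX}\rho_{i,t}e^{-tX}=\rho_{i,0}+O(t^2)$ for all $i$, with $\tr X=0$. The computation in Lemma \ref{Lem:Rigid}, taken modulo $t^2$, shows that $\Im X$ solves \eqref{Eq:Key} for $\bc=\bc'=\bc_0$. So does $I$. Hence $\Im X$ is a traceless multiple of $I$, and $X$ is real. Then \eqref{Eq:Hermitian} gives $e^{tX}v_{i,t}=v_{i,0}+O(t^2)$, and so $\bc_t=\bc_0+O(t^2)$. Thus $f$ is an immersion.

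\end{document}
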